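# Maximal Ancestral Graphs with Deterministic Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximal Ancestral Graphs (MAGs) are the basis of constraint-based causal discovery with latent variables. Their theory assumes that no observed variable is a function of the others. Without this assumption, d-separation has to be replaced by the D-separation of Geiger, Verma and Pearl, and the known equivalence criteria fail. We introduce "Δ-MAGs" and show that they represent exactly the D-separation models of Directed Acyclic Graphs (DAGs) with deterministic and latent variables. We characterize their Markov equivalence by a graphical condition that can be checked in polynomial time. We also give a sound and complete algorithm that learns all invariant edge marks and all invariant ancestors from a D-separation oracle. The results extend to equilibrium systems of equations. With selection bias, by contrast, Markov equivalence becomes coNP-complete.

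## 1 Introduction

Two causal graphs are Markov equivalent if they entail the same conditional independences. Verma and Pearl (1990) characterized this relation for DAGs. With latent variables, DAGs are represented by MAGs (Richardson and Spirtes, 2002). Equivalence of MAGs can be decided in polynomial time (Spirtes and Richardson, 1996; Ali et al., 2009), and the FCI algorithm finds all their invariant edge marks (Spirtes et al., 1995; Zhang, 2008). Meek and Sadeghi (2026) recently extended the equivalence theory to all separable mixed graphs.

None of these results allows deterministic variables, such as a diagnosis defined by a threshold or a grade computed from a score. Geiger et al. (1990) showed that a DAG with deterministic nodes entails exactly the independences given by *D-separation*. These need not form the model of any MAG. In $p\to d\to y$ with $d$ deterministic, $y$ is independent of $p$ given $d$ and of $d$ given $p$, but not of the pair. Thus the intersection property fails.

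Several learning methods address determinism. Luo (2006) gave a sufficient condition under which a DAG can still be recovered. Lemeire et al. (2012) adapted the PC algorithm, and Li et al. (2024) developed a score-based method. All three assume that there are no latent confounders. Yang et al. (2022) allow confounders in a class of linear models.

On the graphical side, Chen and Darwiche (2024) showed that deterministic nodes can be eliminated without changing the D-separations among the remaining nodes. This reduces the problem to the classical one when all deterministic nodes are latent. D-separation also underlies the criteria of Carey et al. (2025) for selection and of Mooij (2026) for systems of equations. The latter paper lists structure learning as future work.

This leaves two basic questions. When do two DAGs with deterministic and latent variables entail the same independences? Which causal features can be learned from these independences? We know of no earlier general answer to either.

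We answer both. We define a class of representing graphs (Theorem 1) and characterize its Markov equivalence (Theorem 2). We then describe all causal orders compatible with an equivalence class (Theorem 3), which yields a complete discovery algorithm (Theorem 4). Finally, we treat feedback and show that selection bias makes equivalence coNP-complete (Theorem 5). All proofs are in the Appendix.

Throughout, "$v$ is a function of $Z$" counts as an independence statement, namely that $v$ is independent of itself given $Z$. The algorithm is not told in advance which variables are deterministic.

## 2 Preliminaries

**Definition 1.** A *graph* has a finite node set $V$, directed and bidirected edges, and no directed cycles. We write $a\ast\!\!\to b$ for an edge with an arrowhead at $b$.

1. The parents of $v$ are $\mathrm{pa}(v)$ and its ancestors, including $v$, are $\mathrm{An}(v)$. The set $N[v]$ consists of $v$ and its neighbors.
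2. An occurrence of a node on a walk is a *collider* if two arrowheads meet there. All other occurrences, including the endpoints, are *non-colliders*.
3. A walk is *open given $Z$* if its colliders lie in $Z$ and its non-colliders do not. Two nodes are *m-separated given $Z$* if no such walk joins them.
4. A graph is *ancestral* if $a\ast\!\!\to b$ implies $b\notin\mathrm{An}(a)$.
5. A path is *inducing* if each inner node is a collider and an ancestor of an endpoint. A *MAG* is an ancestral graph with no inducing path between non-adjacent nodes.
6. A path $(a,q_1,\dots,q_k,b,c)$ with $k\ge0$ is *discriminating for $b$* if $a$ and $c$ are non-adjacent and each $q_i$ is a collider and a parent of $c$. The case $k=0$ is an unshielded triple.

Every node on a walk is an ancestor of a collider or of an endpoint. We use four further facts. The first three follow from Richardson and Spirtes (2002), and the last is due to Spirtes and Richardson (1996).

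- **(F1)** In a MAG, non-adjacent nodes $a,b$ are m-separated by $\mathrm{An}(\{a,b\})\setminus\{a,b\}$. If $a\in\mathrm{An}(b)$, they are also m-separated by $\mathrm{pa}(b)$.
- **(F2)** If $Z$ m-separates $a,b\notin Z$ in a MAG, then so does $Z\cup\{w\}$ for every $w\in\mathrm{An}(Z\cup\{a,b\})$.
- **(F3)** From a DAG on $V\cup L$ one can compute in polynomial time a MAG on $V$ with the same m-separations and ancestral relations on $V$.
- **(F4)** Two MAGs have the same m-separations if and only if they have the same adjacencies and, on every path that is discriminating for $b$ in both, $b$ is a collider in both or in neither.

**Definition 2 (D-separation).** A *Δ-graph* is a graph with a set $\Delta$ of *deterministic* nodes, none of which is incident to a bidirected edge. The other nodes are *random*.

1. The *closure* $\mathrm{cl}(Z)$ is the smallest superset of $Z$ that contains every deterministic node whose parents it contains. We call $Z$ *closed* if $Z=\mathrm{cl}(Z)$.
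2. For sets $X,Y,Z$, not necessarily disjoint, we write $X\perp Y\mid Z$ if no walk from $X$ to $Y$ is open given $\mathrm{cl}(Z)$.

For DAGs and disjoint sets, this is the criterion of Geiger et al. (1990); see Chen and Darwiche (2024, Proposition 10). Note that $v\perp v\mid Z$ holds exactly when $v\in\mathrm{cl}(Z)$.

## 3 Separation Criterion

In this section we reduce D-separation given a fixed set to m-separation in an auxiliary graph.

**Definition 3 (Chain).** A *chain* is a directed path whose first node is random and whose other nodes are deterministic. A single random node is a chain.

**Lemma 1.** *Let $Z$ be a set of nodes in a Δ-graph.*

1. *A node lies outside $\mathrm{cl}(Z)$ if and only if it is the end of a chain disjoint from $Z$. Such a chain is disjoint from $\mathrm{cl}(Z)$.*
2. *On a walk that is open given $\mathrm{cl}(Z)$, all colliders lie in $Z$. Hence m-separation given $Z$ implies D-separation given $Z$.*
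3. *If $Z$ is closed, every node of $\mathrm{cl}(Z\cup\{w\})\setminus Z$ is a descendant of $w$.*

A deterministic node can pass dependence on but cannot be its source, as in the Bayes-ball rules of Shachter (1998). The next construction, a variant of the elimination of Chen and Darwiche (2024), uses this.

**Definition 4 (Bypass Graph).** For a Δ-graph $G$ and a set $Z$, the graph $G^Z$ has the same nodes and bidirected edges as $G$. It has the edge $u\to v$ if $u$ is random and $G$ has a non-trivial directed path from $u$ to $v$ with all inner nodes in $\Delta\setminus Z$. Such a path is a *witness* for the edge.

**Lemma 2.** *Distinct nodes are D-separated given $Z$ in $G$ if and only if they are m-separated given $Z$ in $G^Z$. Moreover, $G^Z$ and $\Delta$ determine $\mathrm{cl}(Z)$.*

The following lemma shows in particular that bypass graphs of MAGs are MAGs.

**Lemma 3.** *Let $H$ be a MAG. Let $H'$ be a graph with the same nodes and bidirected edges, such that $u\in\mathrm{An}_H(v)$ whenever $u\to v$ is in $H'$. Then $H'$ is a MAG.*

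## 4 Definition & Representation

A parent carries no information if it is a function of the other parents. We therefore exclude such edges.

**Definition 5 (Δ-MAG).** An edge $u\to v$ is *redundant* if $u\in\mathrm{cl}(\mathrm{pa}(v)\setminus\{u\})$. A *Δ-MAG* is a Δ-graph that is a MAG and has no redundant edge.

**Definition 6 (Representation).** Let $G$ be a DAG on $V\cup L$ with any set of deterministic nodes. A Δ-MAG $H$ on $V$ *represents* $G$ if:

1. $G$ and $H$ have the same D-separations among subsets of $V$, and
2. each random node of $H$ has the same descendants within $V$ in both graphs.

**Theorem 1.** *Every DAG with deterministic and latent nodes is represented by a Δ-MAG, which can be computed in polynomial time. Conversely, every Δ-MAG represents such a DAG.*

## 5 Markov Equivalence

Two Δ-MAGs on $V$ are *Markov equivalent* if they have the same D-separations. We write $[H]$ for the equivalence class of $H$.

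The criterion (F4) is not necessary for this equivalence. Take $p\to d\to y$ and $p\to x$, with $d$ deterministic, and add either $y\to x$ or $y\leftrightarrow x$. The unshielded triple $(d,y,x)$ is a collider in only one of these two graphs. They are nevertheless equivalent: any set that separates $x$ from $d$ already determines $d$. The appropriate replacement for non-adjacency is as follows.

**Definition 7 (Far Nodes, D-discriminating Paths).** A node $a$ is *far from* a random node $c$ if $a\notin\mathrm{cl}(N[c])$. A discriminating path $(a,q_1,\dots,q_k,b,c)$ is *D-discriminating* if $c$ is random and $a$ is far from $c$.

For distinct random nodes, being far is the same as being non-adjacent.

**Condition 1.** The Δ-MAGs $H_1,H_2$ on $V$ satisfy the following.

1. They have the same deterministic nodes, and the same edges at these nodes.
2. They have the same adjacencies.
3. On every path that is D-discriminating for $b$ in both graphs, $b$ is a collider in both or in neither.

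We prove necessity by reconstructing these features from an oracle for the D-separations of a Δ-MAG $H$.

**Lemma 4.** *The set $\Delta$ and the parents of its nodes can be found in polynomial time from the oracle.*

We record separating sets that cannot be enlarged.

**Definition 8 (Barrier).** Let $a$ be far from $c$. A *barrier* for $(a,c)$ is a triple $(\pi,c,Z)$ such that:

1. $\pi$ is a chain from some node $s$ to $a$, disjoint from $N[c]$;
2. $Z$ is disjoint from $\pi\cup\{c\}$, and $s\perp c\mid Z$;
3. every node outside $Z\cup\pi\cup\{c\}$ belongs to the *shadow* $U=\{w: s\not\perp c\mid Z\cup\{w\}\}$.

A *breach* of the barrier is a walk from a node of $\pi$ to $c$ whose inner nodes are all colliders and all lie in $Z$.

The shadow is disjoint from $Z\cup\{s,c\}$. The set $Z$ is closed, by Lemma 1.1 and item 3. Shadow nodes are the "inducing vertices" of Meek and Sadeghi (2026); Claassen and Heskes (2011) also use such nodes to exclude ancestral relations.

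**Lemma 5.** *From the oracle one can find the adjacencies of $H$, all edges at deterministic nodes, and a barrier for every far pair. Hence all members of $[H]$ share these features.*

From now on we fix one barrier for every far pair.

**Lemma 6.** *Every $M\in[H]$ has the following two properties.*

1. *If $w\to w'$ is in $M$, every shadow that contains $w$ contains $w'$.*
2. *No barrier has a breach in $M$.*

**Lemma 7.** *Let $M$ be a Δ-MAG with the two properties of Lemma 6. If $H$ and $M$ satisfy parts 1 and 2 of Condition 1, they also satisfy part 3.*

For sufficiency, we treat one conditioning set at a time.

**Lemma 8.** *If $H_1,H_2$ satisfy Condition 1, then $H_1^Z$ and $H_2^Z$ have the same m-separations, for every $Z$.*

Together these lemmas give the characterization.

**Theorem 2.** *Two Δ-MAGs are Markov equivalent if and only if they satisfy Condition 1. Whether two DAGs with deterministic and latent nodes have the same D-separations on the observed nodes is decidable in polynomial time.*

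## 6 Causal Discovery

We now determine which edge marks are shared by all members of $[H]$. We do so by describing the topological orders of these members.

Write $x\preceq y$ if every shadow that contains $x$ contains $y$. This relation is transitive. By Lemma 6, it holds along every directed edge of every member.

**Definition 9 (Certain and Forbidden Triples).**

1. The edge between $x$ and $y$ has a *certain arrowhead* at $x$ if $x\not\preceq y$, or if $y\to x$ is an edge at a deterministic node.
2. A triple $(x,b,y)$ of consecutive nodes on a walk is *certain* if both its edges have a certain arrowhead at $b$.
3. A triple is *forbidden* if, for some barrier $(\pi,c,Z)$, it occurs on a walk from a node of $\pi$ to $c$ whose inner nodes lie in $Z$ and whose other triples are all certain.

By Lemma 6, certain triples are colliders in every member, and forbidden triples are colliders in none.

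**Definition 10 (Feasible Order).** A linear order $\tau$ of $V$ is *feasible* if:

1. $x$ precedes $y$ for every edge $x\to y$ at a deterministic node, and
2. for every forbidden triple $(x,b,y)$, the node $b$ precedes some $z\in\{x,y\}$ with $b\preceq z$.

The graph $M_\tau$ has the adjacencies and deterministic nodes of $H$. If $x$ precedes its neighbor $y$, their edge is $x\to y$ when $x\preceq y$, and $x\leftrightarrow y$ otherwise.

The main step is the next lemma. Its proof adapts the shortest-path argument of Spirtes and Richardson (1996) to a graph that is not yet known to be maximal.

**Lemma 9.** *If $\tau$ is feasible, then $M_\tau$ is ancestral, has the same edges at deterministic nodes as $H$, and has the two properties of Lemma 6.*

**Theorem 3.** *An order is feasible if and only if it is a topological order of a member of $[H]$. For every feasible $\tau$, we have $M_\tau\in[H]$.*

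The discovery algorithm finds the barriers, computes their shadows and the forbidden triples, and then applies the following tests.

**Theorem 4.** *Let $x,y$ be distinct nodes.*

1. *The node $x$ is an ancestor of $y$ in every member of $[H]$ if and only if no feasible order puts $y$ before $x$. For adjacent nodes, this characterizes invariant tails.*
2. *An edge between $x$ and $y$ has an arrowhead at $x$ in every member if and only if $x\not\preceq y$ or no feasible order puts $x$ before $y$.*

*Given the output of Lemma 5 and the oracle, these tests and the construction of a member take polynomial time. If $H$ is given, the whole computation takes polynomial time. If only the oracle is given, $|V|^{O(r)}$ queries suffice, where $r\ge1$ is a known bound on the number of parents in $H$ and on the degrees in the subgraph of $H^\emptyset$ induced by the random nodes.*

By Theorem 1, for a random node $x$ the first test lists exactly the variables that $x$ causes in every DAG compatible with the oracle.

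## 7 Feedback and Selection Bias

Mooij (2026) describes an equilibrium system by a partially oriented graph on variables and equations. Its *clusters* are the connected components of the undirected edges, and each exogenous variable is a cluster by itself. Every directed edge points from a variable to an equation in a later cluster.

Let $G$ be the DAG on the variables in which each endogenous variable is deterministic, with the variables that point into its cluster as parents. Up to the marking of deterministic nodes, this is the Markov ordering graph of Blom et al. (2021).

A *segment* of a walk is a maximal undirected subwalk. An end of a segment is an *exit* if the walk ends there or has an outgoing edge there. A walk is *B-open given $Z$* if no exit lies in $\mathrm{cl}(Z)$, and $Z$ can be reached from every segment without exits along undirected and forward edges. *B-separation* is the absence of such walks. The next statement is a routine acyclification, which we do not claim as new.

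**Proposition 1.** *B-separation of variables coincides with D-separation in $G$.*

Theorems 1–4 therefore apply to such systems, for any set of observed variables.

Selection behaves differently. Two DAGs on $V\cup S$ are *equivalent given $S$* if they agree on all statements $X\perp Y\mid Z\cup S$ with $X,Y,Z\subseteq V$. Without deterministic nodes, this is decidable in polynomial time (Spirtes and Richardson, 1996).

**Theorem 5.** *Equivalence given $S$ of DAGs with deterministic nodes is coNP-complete. This holds even if the two DAGs differ in one edge and all nodes of $S$ are random and childless.*

## 8 Discussion and Conclusion

With latent variables, the classical equivalence criterion survives determinism after three changes. Redundant edges are deleted, the edges at deterministic nodes must agree, and non-adjacency is replaced by being far. Theorem 5 shows that no polynomial-time criterion covers selection as well, unless P = NP.

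The discovery result assumes an exact oracle, that is, faithfulness to D-separation. This excludes relations that can be inverted on the support of the data. For example, $d=p+q$ makes $p$ a function of $d$ and $q$, which the graph does not entail. Such relations, and finite-sample guarantees, are not treated here.

## References

- R. A. Ali, T. Richardson, P. Spirtes (2009). Markov equivalence for ancestral graphs. *Annals of Statistics* 37.
- T. Blom, M. van Diepen, J. Mooij (2021). Conditional independences and causal relations implied by sets of equations. *JMLR* 22.
- R. Carey, M. M. Ansanelli, E. Wolfe, R. Evans (2025). Distinguishability of causal structures under latent confounding and selection. arXiv:2509.20433.
- Y. Chen, A. Darwiche (2024). Identifying causal effects under functional dependencies. arXiv:2403.04919.
- T. Claassen, T. Heskes (2011). A logical characterization of constraint-based causal discovery. *UAI*.
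- T. Claassen, J. Mooij, T. Heskes (2013). Learning sparse causal models is not NP-hard. *UAI*.
- D. Dor, M. Tarsi (1992). A simple algorithm to construct a consistent extension of a partially oriented graph. Technical report, UCLA.
- H. Gabow, S. Maheshwari, L. Osterweil (1976). On two problems in the generation of program test paths. *IEEE Transactions on Software Engineering* 2.
- D. Geiger, T. Verma, J. Pearl (1990). Identifying independence in Bayesian networks. *Networks* 20.
- J. Lemeire, S. Meganck, F. Cartella, T. Liu (2012). Conservative independence-based causal structure learning in absence of adjacency faithfulness. *International Journal of Approximate Reasoning* 53.
- L. Li, H. Dai, et al. (2024). On causal discovery in the presence of deterministic relations. *NeurIPS*.
- W. Luo (2006). Learning Bayesian networks in semi-deterministic systems. *Canadian Conference on AI*.
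- C. Meek, K. Sadeghi (2026). Characterizing and identifying separable graphical models. arXiv:2607.01057.
- J. Mooij (2026). Causal reasoning with bipartite graphical causal models. *UAI*; arXiv:2608.19831.
- T. Richardson, P. Spirtes (2002). Ancestral graph Markov models. *Annals of Statistics* 30.
- R. Shachter (1998). Bayes-ball: the rational pastime. *UAI*.
- P. Spirtes, C. Meek, T. Richardson (1995). Causal inference in the presence of latent variables and selection bias. *UAI*.
- P. Spirtes, T. Richardson (1996). A polynomial time algorithm for determining DAG equivalence in the presence of latent variables and selection bias. *Workshop on AI and Statistics*.
- T. Verma, J. Pearl (1990). Equivalence and synthesis of causal models. *UAI*.
- Y. Yang, M. Nafea, A. Ghassami, N. Kiyavash (2022). Causal discovery in linear structural causal models with deterministic relations. *CLeaR*.
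- J. Zhang (2008). On the completeness of orientation rules for causal discovery in the presence of latent confounders and selection bias. *Artificial Intelligence* 172.

# Appendix: Proofs

## A.1 Proofs in Section 3

**Proof of Lemma 1.**

1. A node is outside $\mathrm{cl}(Z)$ exactly when it is outside $Z$ and is either random or has a parent outside $\mathrm{cl}(Z)$. The first claim follows by induction along a topological order. The second holds because initial parts of chains are chains.
2. A collider in $\mathrm{cl}(Z)\setminus Z$ is deterministic, so its neighbors on the walk are parents of it. They are non-colliders and lie in $\mathrm{cl}(Z)$, which is impossible on an open walk. The walk is therefore also open given $Z$.
3. Such a node is the end of a chain disjoint from $Z$. By part 1, this chain contains $w$. ∎

**Proof of Lemma 2.** By Lemma 1.1, a node is outside $\mathrm{cl}(Z)$ exactly when it is outside $Z$ and is either random or has a parent outside $Z$ in $G^Z$. This proves the second claim.

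Take a non-trivial walk in $G^Z$ that is open given $Z$, and replace each directed edge by a witness. Each witness starts at a random node outside $Z$, so its inner nodes are outside $\mathrm{cl}(Z)$. The old random non-colliders are outside $\mathrm{cl}(Z)$ too. Deterministic nodes are childless in $G^Z$, so an old deterministic non-collider is an endpoint, and it is reached by a chain disjoint from $Z$. Hence the new walk is open given $\mathrm{cl}(Z)$ in $G$.

Conversely, take a non-trivial walk in $G$ that is open given $\mathrm{cl}(Z)$. Its colliders lie in $Z$. Wherever a deterministic node $d$ occurs without an arrowhead, insert a detour $d\leftarrow\cdots\leftarrow s\to\cdots\to d$ along a chain disjoint from $Z$. The walk stays open, and every deterministic occurrence with a tail now has the form $\to d\to$, up to reversal. Suppressing these occurrences gives a walk in $G^Z$ that is open given $Z$. ∎

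**Proof of Lemma 3.** Clearly $H'$ is ancestral. Consider an inducing path $(a,v_1,\dots,v_k,b)$ with $k\ge1$ in any ancestral graph. Since $v_1\notin\mathrm{An}(a)$ and $v_k\notin\mathrm{An}(b)$, we have $v_1\in\mathrm{An}(b)$ and $v_k\in\mathrm{An}(a)$. It follows that neither endpoint is an ancestor of the other, and that all edges of the path are bidirected.

Such a path in $H'$ is therefore inducing in $H$. Its endpoints are adjacent in $H$, necessarily by a bidirected edge. So they are adjacent in $H'$. ∎

## A.2 Proofs in Section 4

**Proof of Theorem 1.** We transform the DAG in four polynomial-time steps.

1. Delete $L\cap\Delta$, and add $u\to v$ between remaining nodes whenever there was a directed path from $u$ to $v$ with inner nodes in $L\cap\Delta$. Ancestral relations are preserved. For $Z\subseteq V$, the bypass graph only loses childless nodes outside $Z$. By Lemma 2, the D-separations on $V$ are preserved.

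2. Declare random every node with a latent parent. Latent nodes are now all random and never enter the closure of a subset of $V$. These closures therefore do not change.

3. Pass to the MAG given by (F3). Let $d$ be deterministic. Its parents lie in $V$ and cannot be m-separated from it, so they remain parents. In the DAG, $\mathrm{pa}(d)$ m-separates $d$ from every other non-descendant, so there are no further edges into $d$. We obtain a Δ-graph with the same closures, m-separations and ancestral relations on $V$.

4. Delete redundant edges one at a time. By Lemma 3, the graph stays a MAG. If $d\to v$ is redundant, then $d$ is deterministic and every chain ending at $d$ meets $\mathrm{pa}(v)\setminus\{d\}$. A directed path that starts at a random node and uses this edge can thus be shortened to one that avoids it. Hence the bypass graphs and the descendants of random nodes do not change, and Lemma 2 applies.

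For the converse, replace each edge $a\leftrightarrow b$ by $a\leftarrow l\to b$ with a new random latent node $l$. ∎

## A.3 Proofs in Section 5

**Proof of Lemma 4.** A node $v$ is deterministic exactly when $v\in\mathrm{cl}(V\setminus\{v\})$. Fix $d\in\Delta$ and let $K_0=\mathrm{cl}(\mathrm{pa}(d))$. Call an element $x$ of a closed set $K$ *extreme* if $K\setminus\{x\}$ is closed.

Start with $K=V$. As long as $K$ has an extreme node $x$ with $d\in\mathrm{cl}(K\setminus\{x,d\})$, delete $x$. This condition implies $\mathrm{pa}(d)\subseteq K\setminus\{x\}$, so $K$ always contains $K_0$.

If $K\ne K_0$, let $x$ be the first node of $K\setminus K_0$ in a topological order. Some chain ending at $x$ avoids $K_0$, and by the choice of $x$ it meets $K$ only in $x$. So $x$ is extreme and can be deleted. The process therefore stops at $K_0$.

Finally, the extreme nodes of $K_0$ are exactly the parents of $d$. Non-parents are clearly not extreme. For a parent $u$, the edge $u\to d$ is not redundant, so some chain ending at $u$ avoids $\mathrm{pa}(d)\setminus\{u\}$. Its earlier nodes lie outside $K_0$, so $u$ is extreme. ∎

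**Proof of Lemma 5.** We start with two observations.

*(A) If $d\to v$ is in $H$, some chain ending at $d$ avoids $N[v]\setminus\{d\}$.* Indeed, some such chain avoids $\mathrm{pa}(v)\setminus\{d\}$. It consists of proper ancestors of $v$, and an ancestor adjacent to $v$ is a parent.

*(B) Let $c$ be random, and let $\pi$ be a chain from $s$ that avoids $N[c]$. Then $s\perp c\mid Z$ for some $Z$ disjoint from $\pi\cup\{c\}$.* If $s\in\mathrm{An}(c)$, take $Z=\mathrm{pa}(c)$. Otherwise take $Z=\mathrm{An}(\{s,c\})\setminus\{s,c\}$, which contains no descendant of $s$. In both cases, apply (F1) and Lemma 1.2.

Lemma 4 gives all edges into $\Delta$, and hence all chains. Every other edge at a deterministic node points from it to a random node. It remains to find the neighbors and barriers of each random node $c$.

Initialize $N$ with $c$ and its deterministic children. Visit the random nodes first, and then the deterministic nodes in a topological order of the known edges. At the node $a$, do the following.

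1. If $a\in\mathrm{cl}(N)$, skip it.
2. Otherwise choose a chain $\pi$ from some $s$ to $a$ that avoids $N$. Search for a set $Z$ disjoint from $\pi\cup\{c\}$ with $s\perp c\mid Z$.
3. If there is none, add $a$ to $N$. Otherwise add nodes outside $\pi\cup\{c\}$ to $Z$, one at a time, as long as this is possible without losing the separation. Record $(\pi,c,Z)$.

We show by induction that $N\subseteq N[c]$ and that $N$ contains all neighbors visited so far.

Suppose $a\notin N$ is a neighbor. Then $a$ is random, or $a$ is deterministic and $a\to c$. It is not skipped, in the second case by (A). The chain $\pi$ followed by the edge to $c$ is open given $\mathrm{cl}(Z)$ for every candidate $Z$, so $a$ is added.

Suppose $a$ is not a neighbor and is not skipped. The earlier nodes of $\pi$ have been visited, so $\pi$ avoids $N[c]$. By (B), a barrier is recorded. Nodes far from $c$ are never skipped, so each of them receives a barrier. ∎

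**Proof of Lemma 6.** Let $(\pi,c,Z)$ be a barrier with shadow $U$, and let $s$ be the first node of $\pi$.

1. Put $A=\mathrm{An}_M(Z\cup\{s,c\})$, and let $w\in U$ and $w\to w'$. Since $Z$ is closed, it m-separates $s$ and $c$. By (F2) and Lemma 1.2, $w\notin A$. Hence no descendant of $w'$ lies in $A\cup\mathrm{An}_M(w)$. By Lemma 1.3, that set meets $\mathrm{cl}(Z\cup\{w'\})$ only in $Z$.

   Take a walk from $s$ to $c$ that is open given $\mathrm{cl}(Z\cup\{w\})$. Its colliders lie in $Z\cup\{w\}$, so it stays within $A\cup\mathrm{An}_M(w)$. Replace each occurrence of $w$ by $w\to w'\leftarrow w$. The result is open given $\mathrm{cl}(Z\cup\{w'\})$, so $w'\in U$.

2. A breach has an inner node, because $\pi$ avoids $N[c]$. If it starts at a deterministic node, its first edge therefore points out of that node. Prefixing the initial part of $\pi$ gives a walk from $s$ to $c$ that is open given the closed set $Z$. This is a contradiction. ∎

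**Proof of Lemma 7.** Let $(a,q_1,\dots,q_k,b,c)$ be D-discriminating in both graphs. Let $(\pi,c,Z)$ be the barrier for $(a,c)$, with shadow $U$. The inner nodes of the path are adjacent to $c$, so they are not on $\pi$, and each lies in $Z$ or in $U$. Since $q_i\to c$ and $c\notin U$, all $q_i$ lie in $Z$.

If $b\in Z$, then $b$ is a collider in neither graph, as the path would be a breach.

If $b\in U$, then in both graphs every edge between $b$ and a node outside $U$ has an arrowhead at $b$. This covers both edges of the path at $b$, except possibly the edge to a deterministic node $a$. That edge is the same in both graphs. ∎

**Proof of Lemma 8.** Both bypass graphs are MAGs by Lemma 3. Call an edge *derived* if it has a witness containing a deterministic node, and *plain* otherwise. Derived edges are the same in both bypass graphs. A plain edge of $H_i^Z$ is an edge of $H_i$ between random nodes. Random nodes that are adjacent in $H_i$ are adjacent in $H_i^Z$. Hence the bypass graphs have the same adjacencies.

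Suppose that the criterion (F4) fails. Then, up to exchanging the graphs, some path $(a,q_1,\dots,q_k,b,c)$ is discriminating in both, with $b$ a collider in $H_1^Z$ but not in $H_2^Z$.

We may assume that $b\to c$ is in $H_2^Z$. For $k=0$ this follows by symmetry between $a$ and $c$. For $k\ge1$, the alternative $b\to q_k\to c$ also forces $b\to c$. The edge between $b$ and $c$ thus differs in the two graphs, so it is plain and $b,c$ are random. The edges of the path among $q_1,\dots,q_k,b$ are bidirected in $H_1^Z$, so they are plain too.

In each of the following cases, we find a path that is D-discriminating in both $H_1$ and $H_2$ and has $b$ as a collider only in $H_1$. This contradicts Condition 1.

*Case 1: some $q_i$ is not adjacent to $c$ in $H_1$.* Take the last such $i$. Each later $q_j$ is a neighbor and an ancestor of $c$ in both graphs, hence a parent. The required path is $(q_i,\dots,q_k,b,c)$.

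In the remaining cases, all $q_i$ are parents of $c$ in $H_1$ and $H_2$. Let $y$ be the second node of the path. It is random, and $y\to c$ is in $H_2$.

*Case 2: the edge between $a$ and $y$ is plain.* Then $a$ is random and not adjacent to $c$ in $H_1$. The original path is as required.

*Case 3: this edge is derived.* Then it is $a\to y$. Its witness consists of a chain $\pi$ from $a$ to a deterministic node $d$, followed by $d\to y$.

We check that $\pi$ avoids $N[c]$. The random node $a$ is not in $N[c]$. Let $e$ be a deterministic node of $\pi$. An edge $e\to c$ would put $a\to c$ in the bypass graphs. An edge $c\to e$ would close the directed cycle $c\to e\to\cdots\to y\to c$ in $H_2$. So $d$ is far from $c$, and replacing $a$ by $d$ gives the required path. ∎

**Proof of Theorem 2.** Necessity follows from Lemmas 4–7. For sufficiency, the closures agree by part 1 of Condition 1, and the separations of distinct nodes agree by Lemmas 2 and 8.

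To test part 3, consider each triple $(x,b,c)$ with $c$ random that is a collider in exactly one graph. It is the end of a common D-discriminating path exactly when $x$ is far from $c$, or when both of the following hold.

- Both graphs contain $b\ast\!\!\to x\to c$.
- From $x$ one can reach, along common bidirected edges and through common parents of $c$, a node $q$ such that $a\ast\!\!\to q$ holds in both graphs for some $a$ far from $c$.

This is a reachability problem. The claim about DAGs follows from Theorem 1. ∎

## A.4 Proofs in Section 6

**Proof of Lemma 9.** Write $M=M_\tau$. Its directed edges respect both $\tau$ and $\preceq$, which gives the first property of Lemma 6. If $x\leftrightarrow y$ and $x$ precedes $y$, then $x\not\preceq y$, so neither node is an ancestor of the other. Thus $M$ is ancestral. The edges of $H$ at deterministic nodes respect $\tau$ and $\preceq$, so they appear in $M$. In particular, "far" has the same meaning in $M$ as in $H$.

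Suppose that $M$ contains a breach. Among the breaches of all barriers, choose a shortest one,
$$p=(v_0,v_1,\dots,v_k,v_{k+1}=c),\qquad k\ge1,$$
and let $(\pi,c,Z)$ be its barrier. Call $v_m$ *certain* if the triple of $p$ centered at $v_m$ is certain.

We show that all inner nodes but at most one are certain. Then some triple of $p$ is forbidden. By feasibility it is a non-collider in $M$, which is a contradiction.

We may assume $k\ge2$. All inner nodes are then incident to bidirected edges, so they are random. By minimality, $p$ is a path and has the following property.

*(∗) If $i+1<j$ and $v_i,v_j$ are adjacent, then either $v_i\to v_j$ and $i\ge1$, or $v_j\to v_i$ and $j\le k$.*

Indeed, $v_0$ and $c$ are not adjacent, and any other kind of chord would give a shorter breach.

*Claim. If a proper subpath of $p$, read in either direction, is D-discriminating for $v_m$ in $M$, then $v_m$ is certain.*

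To see this, take the barrier for the endpoints of the subpath. The subpath is too short to be a breach, and its inner nodes are not on the chain of that barrier. So one of them lies in the shadow. Neither the last node of the subpath nor its parents lie in the shadow, so this inner node is $v_m$. The neighbors of $v_m$ on $p$ are outside the shadow, except possibly a deterministic first node. The edge from such a node has a certain arrowhead at $v_m$ in any case. This proves the claim.

Now fix $m$ with $1\le m\le k$.

*Case 1: $v_{m+1}$ is not a parent of $v_{m-1}$.* Let $i<m$ be the largest index such that $v_i$ is not a parent of $v_{m+1}$. It exists, because $v_0$ qualifies by (∗).

There is no edge $v_{m+1}\to v_i$. For $i=m-1$ this is the case assumption. For smaller $i$ it would give $v_{i+1}\to v_{m+1}\to v_i\ast\!\!\to v_{i+1}$, which is impossible in an ancestral graph. By (∗), the nodes $v_i$ and $v_{m+1}$ are not adjacent.

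We show that $v_i$ is far from $v_{m+1}$. This is clear if $i\ge1$ or $m=k$. Otherwise $i=0$ and $m<k$, and $M$ contains $v_1\ast\!\!\to v_{m+1}$. If $v_0$ were not far from $v_{m+1}$, the part of $\pi$ before $v_0$ would contain a neighbor $e$ of $v_{m+1}$. Then $v_0$ is deterministic, so $v_0\to v_1$ and $e\in\mathrm{An}_M(v_1)$. This rules out $v_{m+1}\to e$. Hence $(e,v_{m+1},\dots,c)$ is a shorter breach, a contradiction.

So $(v_i,\dots,v_{m+1})$ is D-discriminating for $v_m$. By the claim, $v_m$ is certain unless $m=k$ and $v_1,\dots,v_{k-1}$ are all parents of $c$.

*Case 2: $v_{m+1}\to v_{m-1}$.* By (∗), $m<k$. The node $v_{m-1}$ is random, since otherwise $m=1$ and $v_2\to v_0\to v_1\leftrightarrow v_2$.

Let $j>m$ be the smallest index such that $v_j$ is not a parent of $v_{m-1}$. It exists, because $c$ qualifies by (∗), and $j\ge m+2$. An edge $v_{m-1}\to v_j$ would give $v_{j-1}\to v_{m-1}\to v_j\ast\!\!\to v_{j-1}$. By (∗), the random nodes $v_j$ and $v_{m-1}$ are therefore not adjacent.

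So $(v_j,\dots,v_m,v_{m-1})$ is D-discriminating for $v_m$. By the claim, $v_m$ is certain unless $m=1$ and $v_2,\dots,v_k$ are all parents of $v_0$.

It remains to treat the situation in which both exceptions occur. Suppose that $v_1$ precedes $v_k$ in $\tau$. Since $v_k\to v_0$, the node $v_1$ also precedes $v_0$. Their edge has an arrowhead at $v_1$, so $v_1\not\preceq v_0$ by the definition of $M$. As $v_2\preceq v_0$, transitivity gives $v_1\not\preceq v_2$. Thus $v_1$ is certain.

If instead $v_k$ precedes $v_1$, then $v_1\to c$ gives $v_k\not\preceq c$ in the same way. Since $v_{k-1}\preceq c$, also $v_k\not\preceq v_{k-1}$, so $v_k$ is certain. In both cases, at most one inner node is not certain. ∎

**Proof of Theorem 3.** In a member of $[H]$, each forbidden triple $(x,b,y)$ has an edge $b\to z$ with $z\in\{x,y\}$, and then $b\preceq z$. So the topological orders of members are feasible.

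Conversely, let $\tau$ be feasible. By Lemma 9, $M_\tau$ is an ancestral Δ-graph with topological order $\tau$. It has no redundant edge, by observation (A) in the proof of Lemma 5.

Suppose it has an inducing path between non-adjacent nodes $a,c$. By the proof of Lemma 3, the path is bidirected, so $a$ and $c$ are random. Take the barrier for $(a,c)$, whose chain is the single node $a$. The inner nodes of the path are ancestors of $a$ or $c$, so they are outside the shadow. They therefore lie in the separating set, and the path is a breach. This contradicts Lemma 9.

Hence $M_\tau$ is a Δ-MAG. Lemmas 7 and 9 and Theorem 2 give $M_\tau\in[H]$. ∎

**Proof of Theorem 4.** If $x\notin\mathrm{An}(y)$ in some member, that member has a topological order with $y$ before $x$. Conversely, if a feasible $\tau$ puts $y$ before $x$, then $x\notin\mathrm{An}(y)$ in $M_\tau$. With Theorem 3, this proves part 1.

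If some member contains $x\to y$, then $x\preceq y$ and its topological orders put $x$ before $y$. Conversely, if $x\preceq y$ and a feasible $\tau$ puts $x$ before $y$, then $M_\tau$ contains $x\to y$. This proves part 2.

*Running time.* There are at most $|V|^2$ barriers, and each shadow takes $|V|$ queries. The forbidden triples of a barrier are found by two reachability searches on ordered pairs of adjacent nodes, one from $\pi$ and one from $c$.

Every constraint on the order has the form "$b$ precedes some node of $T$". This includes an extra requirement that one given node precedes another. As in Dor and Tarsi (1992), build the order from the back: repeatedly remove a node $b$ such that each of its sets $T$ contains a node already removed. If some order satisfies all constraints, its last remaining node is always removable. So the procedure succeeds exactly when such an order exists.

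*Finding separators.* If $H$ is given, observation (B) supplies the separators needed in Lemma 5.

Suppose only the oracle is given. For sets $Z$ of random nodes we have $H^Z=H^\emptyset$. By Lemma 2, the oracle on the random nodes is therefore m-separation in the MAG that $H^\emptyset$ induces on them. The FCI+ algorithm (Claassen et al., 2013) finds a separator for every non-adjacent pair of a MAG of degree at most $r$ with $|V|^{O(r)}$ queries. Such a separator of $s$ and $c$ avoids every chain from $s$.

If $s$ and $c$ are adjacent in $H^\emptyset$ but not in $H$, one is an ancestor of the other. By (F1), $\mathrm{pa}(c)$ or $\mathrm{pa}(s)$ then serves in (B). It thus suffices to try the FCI+ separator and all sets of at most $r$ nodes. ∎

## A.5 Proofs in Section 7

**Proof of Proposition 1.** Take a walk in $G$ that is open given $\mathrm{cl}(Z)$. Replace each edge $u\to v$ by an edge from $u$ into the cluster of $v$, followed by an undirected path to $v$. The exits are the old non-colliders. Each segment without exits contains an old collider, which lies in $Z$. So the new walk is B-open.

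Conversely, take a B-open walk between variables and replace its segments as follows.

- A segment whose exits are all equal to one node $v$ becomes $v$.
- A segment without exits becomes a variable of its cluster that is an ancestor of $Z$ in $G$.
- A segment with distinct exits $v,v'$ becomes $v\leftarrow u\to v'$. Here $u$ is a parent outside $\mathrm{cl}(Z)$, which exists because $v$ is deterministic and outside $\mathrm{cl}(Z)$.

The result is a walk in $G$ with non-colliders outside $\mathrm{cl}(Z)$ and colliders in $\mathrm{An}(Z)$. At each collider outside $\mathrm{cl}(Z)$, insert a detour along a shortest directed path to $\mathrm{cl}(Z)$ and back. The walk is now open given $\mathrm{cl}(Z)$. ∎

**Proof of Theorem 5.** A statement on which the DAGs disagree can be checked in polynomial time, so the problem is in coNP. For hardness we encode a 3-CNF formula $\varphi$ by layered graphs, as in the forbidden-pairs reduction of Gabow et al. (1976).

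The set $V$ consists of two layered DAGs. Each has a random source and all edges from one layer to the next. All nodes other than the two sources are deterministic.

- The first has a layer $\{x,\neg x\}$ for every variable $x$ of $\varphi$, followed by a last node $d$.
- The second has a layer for every clause, with one node per literal occurrence, followed by a last node $e$.

For each literal occurrence, add a selection node whose parents are that occurrence and the opposite literal in the first part. Add two further selection nodes with edges $d\to s_d$ and $e\to s_e$. All selection nodes are random. This is $G_1$, and $G_2$ has the additional edge $e\to s_d$.

Every node is an ancestor of $S$. By the moralization criterion, D-connection given $Z\cup S$ is connectivity in the moral graph restricted to $V\setminus\mathrm{cl}(Z)$. On $V$, the two moral graphs differ only in the edge between $d$ and $e$. So the DAGs are inequivalent exactly when, for some $Z$, the nodes $d,e$ lie outside $\mathrm{cl}(Z)$ and are disconnected in the restricted moral graph of $G_1$. In that moral graph, the only edges between the two parts join opposite literals.

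Suppose such a $Z$ exists. By Lemma 1.1, there are chains to $d$ and to $e$ that avoid $\mathrm{cl}(Z)$. The first chooses a truth assignment, and the second chooses a literal in each clause. No edge joins the two chains, so all chosen literals are true.

Conversely, a satisfying assignment gives two chains with no edge between them. Their complement in $V$ is closed and has the required property. Hence $G_1$ and $G_2$ are equivalent given $S$ if and only if $\varphi$ is unsatisfiable. ∎
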